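\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Leb}{\lambda}
\newcommand{\p}{\mathsf p}
\newcommand{\sP}{\mathsf P}
\newcommand{\sM}{\mathsf M}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\cov}{\hat\gamma}
\newcommand{\gs}{\gamma_\star}
\newcommand{\Cstar}{\mathsf C^{\star}}
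\newcommand{\hC}{\widehat{\mathsf C}}

\title{Coverage and excess mass of predictive sets:\\ a short proof of the minimax lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimax lower bounds of \citet{ohn} for conditional highest-density sets. By these bounds, the excess mass of a predictive set cannot decay faster than the squared rate of conditional density estimation, and, under a coarse restriction on its volume, its coverage error cannot decay faster than the rate of nonparametric regression. We derive all of them from one Cauchy--Schwarz inequality for the reversal of a random sign. For coverage, we move the density toward or away from the uniform density, so that the two coverages of a set determine its volume through a linear identity. For the excess mass, we perturb the density along parallel lines. The proof covers the same class of distributions in every dimension. It also gives an explicit range for the volume restriction and the optimal probability in the uniform bound.
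\end{abstract}

\section{Introduction}\label{sec:intro}
Two things are asked of a predictive set for a response $Y\in\R^{d_Y}$ at a covariate value $x\in\R^{d_X}$: conditional coverage near $1-\alpha$, and small volume. The benchmark for both is the conditional highest-density set
\[
\Cstar(x)=\{y:\p(y\mid x)\ge t_\star(x)\},
\]
which is the target of density-based conformal methods \citep{izbicki}. The main theorem of the minimax theory of \citet[Theorem~4.2]{ohn} limits how closely a sample of size $n$ can approach this benchmark when $\p$ is $\beta$-H\"older. With $d:=d_X+d_Y$, the excess mass is at least of order $n^{-2\beta/(2\beta+d)}$. If the sets rarely exceed the oracle volume by a constant, the coverage error is at least of order $n^{-\beta/(2\beta+d_X)}$ when integrated over $x$, and at least of order
\[
\rho_n:=(\log n/n)^{\beta/(2\beta+d_X)}
\]
at the worst $x$. The original proof treats the three claims by three arguments, which rest on thirteen lemmas and on the volume decomposition of that paper. We prove the whole theorem from two lemmas. The first places a neighborhood of a base density in the class, and the second is a change of measure. The saving comes from the following three observations.

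\paragraph{Two coverages determine the volume} Let $\sM_0$ be the base distribution of the response and $\sQ$ the uniform distribution, and let $\sM_{\pm1}:=\sM_0\pm\mu(\sQ-\sM_0)$. Then
\begin{equation}\label{eq:identity}
(1+\mu)\sM_1-(1-\mu)\sM_{-1}=2\mu\sQ .
\end{equation}
Hence a set whose coverage is within a small multiple of $\mu$ of $1-\alpha$ under both $\sM_1$ and $\sM_{-1}$ fills about the fraction $1-\alpha$ of the response space, and is too large. The original proof uses a generic perturbation. It therefore has to show first, by the volume decomposition and a margin inequality, that the set is close to the oracle set. With \eqref{eq:identity}, the shape of the set never enters.

\paragraph{One flip creates one error} Each cell of a grid of $J$ cells carries a random sign, which selects $\sM_1$ or $\sM_{-1}$. We reverse the sign of a random cell and keep the data. If the set was accurate and not too large on this cell, it becomes inaccurate there, and nothing changes on the other cells. This gives the integrated bound. If the set was accurate on all cells, the chosen cell becomes the only inaccurate one, an event of probability at most $1/J$. This gives the uniform bound, for which the original proof factorizes the posterior, bounds moments of log-likelihood ratios and counts the cells whose signs remain uncertain.

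\paragraph{Perturbation along lines} For the excess mass, we attach the signs to lines parallel to the first response axis. Reversing a sign reflects the density on its lines, so the oracle level does not move. The volumes that matter are then computed from lengths of intervals, and no packing of the level sphere or estimate for spherical caps is needed.

\paragraph{Related work} Several ingredients are taken from \citet{ohn}: the class and its base density, the product prior for uniform coverage, and the idea of keeping the level common to all hypotheses by opposite perturbations at mirrored points. Lemma~\ref{lem:class} condenses Lemmas~C.1--C.3 of that paper and uses the same integration along rays. We prove it in full, and we assume no result of that paper.

Lower bounds for level sets by local perturbations appear in \citet{tsybakov97} and \citet{rigollet}, and for conditional sets with $d_Y=1$ in \citet{lei}. Indexing the perturbations of a boundary by a grid of one dimension less is familiar from boundary fragments \citep{kt}. The regression rates are due to \citet{stone}, hypercubes of hypotheses go back to \citet{assouad}, and independent bumps are used for the sup-norm by \citet{korostelev}. The change of measure in Lemma~\ref{lem:flip} is the standard $\chi^2$ argument; see \citet{brown} and \citet[Chapter~2]{tsybakov09}.

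Replacing the conditional distribution locally by a uniform one is a known way to show that distribution-free conditional coverage forces large sets \citep{lei,duchi}. The identity \eqref{eq:identity} plays a similar role for small smooth perturbations. Other lower bounds on coverage given the data, for weighted coverage and for unions of boundedly many intervals, are proved by \citet{areces} and \citet{liang}.

\paragraph{Notation} We write $\Leb$ for Lebesgue measure in any dimension, $|\cdot|$ for the Euclidean norm and $\triangle$ for symmetric difference. The surface measure of the unit sphere of $\R^{d_Y}$ is $|\mathbb S|$, which equals $2$ if $d_Y=1$. The letter $C$ stands for positive constants that may change from line to line and depend only on the fixed parameters of Section~\ref{sec:setup} and Theorem~\ref{thm:lower}. The relations $\gtrsim$ and $\asymp$ hide such constants.

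\paragraph{Organization} Section~\ref{sec:setup} defines the losses and the class. Section~\ref{sec:lower} states the theorem, and Section~\ref{sec:discussion} discusses its scope. Appendix~\ref{app:proof} contains the complete proof.

\section{Setting and assumptions}\label{sec:setup}
This section recalls the setting of \citet{ohn}, with the constants of that paper unchanged.

\subsection{Oracle sets and losses}
The covariate $X$ is uniform on $\cX:=[0,1]^{d_X}$, and the losses are evaluated on a fixed axis-parallel cube $\cX_0$ in the interior of $\cX$. The response lies in a compact box $\cY\subset\R^{d_Y}$, which we center at the origin by a translation. Given $X=x$, it has distribution $\sP_x$ and density $\p(\cdot\mid x)$. For $\gs:=1-\alpha\in(0,1)$, let
\[
G_x(v):=\sP_x\{\p(Y\mid x)\ge v\},\qquad t_\star(x):=\sup\{v:G_x(v)\ge\gs\},
\]
and let $\Cstar(x):=\{y:\p(y\mid x)\ge t_\star(x)\}$ be the oracle set.

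The data $\cD$ consist of $n$ i.i.d.\ copies of $(X,Y)\sim\sP$ and of independent auxiliary randomness with a fixed distribution. We write $\bP_\sP$ and $\E_\sP$ for the probability and the expectation over $\cD$. The class $\mathfrak C_n$ consists of all predictive sets $\hC(x)\subset\cY$ for which $\ind\{y\in\hC(x)\}$ is a measurable function of $(x,y,\cD)$. The conditional coverage and the excess mass of such a set are
\[
\cov(x):=\sP_x(\hC(x)),\qquad
\cE(\hC(x)):=\frac1{t_\star(x)}\int_{\hC(x)\triangle\Cstar(x)}|\p(y\mid x)-t_\star(x)|\dd y .
\]

\subsection{Regularity conditions}
Let $\beta\ge1$ and $\ell:=\lceil\beta\rceil-1$. For a function $g$ on $\cX\times\cY$, the norm $\|g\|_\beta$ is the least number that bounds the absolute values of all partial derivatives of order at most $\ell$ and the H\"older constants, with exponent $\beta-\ell$, of those of order $\ell$. Let $\mathfrak L$ be either the constant $1$ or the function $\epsilon\mapsto1+\log_+(1/\epsilon)$. We fix $L,\p_{\max},\varepsilon_0,c_m,C_m>0$ and $a\in(0,1)$.

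\begin{assumption}[Smoothness]\label{ass:smooth}
We have $\|\p\|_\beta\le L$ and $\p\le\p_{\max}$.
\end{assumption}

\begin{assumption}[Margin]\label{ass:margin}
Whenever $x\in\cX$, $|t-t_\star(x)|\le\varepsilon_0$ and $0<\epsilon\le\varepsilon_0$,
\begin{gather*}
\Leb\{y:|\p(y\mid x)-t|\le\epsilon\}\le C_m\epsilon\,\mathfrak L(\epsilon),\\
\sP_x\{t+a\epsilon\le\p(Y\mid x)<t+\epsilon\}\ge c_m\epsilon,\qquad
\sP_x\{t-\epsilon<\p(Y\mid x)\le t-a\epsilon\}\ge c_m\epsilon .
\end{gather*}
\end{assumption}

Let $\cP_\beta$ be the class of distributions with uniform design that satisfy both assumptions. The further design condition of \citet{ohn} is met by the uniform design and imposes no restriction on the conditional density.

\subsection{The base density}
The constants of the class are tied to a truncated Gaussian density. Let $r_+$ be a quarter of the shortest side of $\cY$, and choose $\sigma_0$ so that $N(0,\sigma_0^2I_{d_Y})$ gives mass $(1+\gs)/2$ to the ball $\{|y|\le r_+\}$. Let
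\[
f_0(y):=\bar f(|y|),\qquad \bar f(r):=\frac{e^{-r^2/(2\sigma_0^2)}}{\int_\cY e^{-|u|^2/(2\sigma_0^2)}\dd u}.
\]
Truncation only increases the mass of this ball. Hence there is a unique $r_\star\in(0,r_+)$ such that $B_0:=\{|y|\le r_\star\}$ has mass $\gs$ under $f_0$. Let $r_-:=r_\star/2$ and $\bar t:=\bar f(r_\star)$, so that $B_0=\{f_0\ge\bar t\}$. With $c_{\bar f'}$ and $C_{\bar f'}$ the minimum and the maximum of $|\bar f'|$ on $[r_-,r_+]$, we define the positive numbers
\begin{gather*}
\p_\flat:=\frac{\min_\cY f_0}2,\qquad
\bar C:=2|\mathbb S|r_+^{d_Y-1},\qquad
c_\natural:=\frac{\p_\flat|\mathbb S|r_-^{d_Y-1}}{2C_{\bar f'}},\\
\kappa_0:=\min\Bigl\{\p_\flat,\ \frac{\bar t}2,\ \frac{\bar f(r_-)-\bar t}4,\ \frac{\bar t-\bar f(r_+)}4,\ \frac{c_{\bar f'}}2\Bigr\}.
\end{gather*}

\begin{assumption}[Constants]\label{ass:constants}
We have $L\ge\max\{1,2\|f_0\|_\beta\}$, $\p_{\max}\ge2\bar f(0)$, $C_m\kappa_0\ge\bar C$, $\varepsilon_0\le\kappa_0$ and $c_m\le\min\{1-a,\frac12\}c_\natural$.
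\end{assumption}

\section{Lower bounds for coverage and excess mass}\label{sec:lower}
The coverage bounds concern the procedures in
\[
\mathfrak V_n(c_1,c_2):=\Bigl\{\hC\in\mathfrak C_n:\ \sup_{\sP\in\cP_\beta}\E_\sP\int_{\cX_0}\ind\bigl\{\Leb(\hC(x))-\Leb(\Cstar(x))>c_1\bigr\}\dd x\le c_2\Bigr\}.
\]
We allow any $c_1$ below
\[
\Gamma:=\gs\Leb(\cY)-\Leb(B_0)=\gs\Leb(\cY\setminus B_0)-(1-\gs)\Leb(B_0).
\]
This number is positive, because $\bar t\,\Leb(\cY\setminus B_0)>1-\gs$ and $\bar t\,\Leb(B_0)\le\gs$.

\begin{theorem}[Minimax lower bounds]\label{thm:lower}
Suppose that Assumption~\ref{ass:constants} holds. Let $0<c_1<\Gamma$, $0<c_2<\Leb(\cX_0)$ and $0<\pi<1-c_2/\Leb(\cX_0)$. Then there is a constant $c>0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item (Excess mass and symmetric difference) For every $n\ge1$,
\begin{align*}
\inf_{\hC\in\mathfrak C_n}\sup_{\sP\in\cP_\beta}\E_\sP\int_{\cX_0}\cE(\hC(x))\dd x&\ge c\,n^{-2\beta/(2\beta+d)},\\
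\inf_{\hC\in\mathfrak C_n}\sup_{\sP\in\cP_\beta}\E_\sP\int_{\cX_0}\Leb\bigl(\hC(x)\triangle\Cstar(x)\bigr)\dd x&\ge c\,n^{-\beta/(2\beta+d)}.
\end{align*}
\item (Integrated coverage) For every $n\ge1$,
\[
\inf_{\hC\in\mathfrak V_n(c_1,c_2)}\sup_{\sP\in\cP_\beta}\E_\sP\int_{\cX_0}|\cov(x)-\gs|\dd x\ge c\,n^{-\beta/(2\beta+d_X)}.
\]
\item (Uniform coverage) For every sufficiently large $n$,
\begin{align*}
\inf_{\hC\in\mathfrak V_n(c_1,c_2)}\sup_{\sP\in\cP_\beta}\bP_\sP\Bigl\{\sup_{x\in\cX_0}|\cov(x)-\gs|\ge c\rho_n\Bigr\}&\ge\pi,\\
\inf_{\hC\in\mathfrak V_n(c_1,c_2)}\sup_{\sP\in\cP_\beta}\E_\sP\sup_{x\in\cX_0}|\cov(x)-\gs|&\ge\pi c\rho_n,
\end{align*}
with outer probability and outer expectation if the supremum is not measurable.
\end{enumerate}
\end{theorem}

Theorem~4.2 of \citet{ohn} asserts these bounds for some pair $(c_1,c_2)$, with $c$ in place of $\pi$. It follows by fixing any admissible $(c_1,c_2,\pi)$ and decreasing $c$ until $c\le\pi$.

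\begin{remark}[Sharpness of the ranges of $c_2$ and $\pi$]\label{rem:sharp}
Following \citet[Section~4]{ohn}, cut $\cY$ into boxes of diameter $O(1/n)$ and keep the fraction $\gs$ of each. The densities in $\cP_\beta$ are uniformly Lipschitz, so the resulting set has coverage $\gs+O(1/n)$ at every $x$. Now toss one coin, return this set at all $x$ with probability $c_2/\Leb(\cX_0)$, and return the empty set otherwise. This procedure lies in $\mathfrak V_n(c_1,c_2)$. Hence the probability bound in (iii) is false for $\pi>1-c_2/\Leb(\cX_0)$, and (ii) and (iii) are false for $c_2=\Leb(\cX_0)$ and any $\pi>0$.
\end{remark}

\section{Discussion}\label{sec:discussion}
The set of Remark~\ref{rem:sharp} has volume $\gs\Leb(\cY)$. By \eqref{eq:identity}, every set that is accurate under both $\sM_1$ and $\sM_{-1}$ has nearly this volume. On each cell, a procedure must therefore either guess the sign or abstain by returning a large set, and the class $\mathfrak V_n(c_1,c_2)$ limits how often it abstains. This is why the integrated and the uniform bound have a common proof.

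\paragraph{Other classes} Assumptions~\ref{ass:smooth}--\ref{ass:constants} enter only through the membership claim of Lemma~\ref{lem:class}. The theorem thus holds for any class that contains all smooth conditional densities in some $\|\cdot\|_\beta$-ball around $f_0$.

\paragraph{Upper bounds} \citet[Section~5]{ohn} shows that two-stage calibration attains (iii), and attains (i) and (ii) up to logarithmic factors. Those results are separate from the theorem proved here, and we do not revisit them.

\appendix
\section{Proof of Theorem~\ref{thm:lower}}\label{app:proof}
Assumption~\ref{ass:constants} is in force throughout.

\subsection{Perturbations of the base density}
The definition of $\kappa_0$ gives
\begin{equation}\label{eq:base}
\begin{gathered}
f_0(y)\ge\bar t+4\kappa_0\quad(|y|\le r_-),\qquad f_0(y)\le\bar t-4\kappa_0\quad(|y|\ge r_+),\\
-C_{\bar f'}\le\bar f'\le-2\kappa_0\quad\text{on }[r_-,r_+].
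\end{gathered}
\end{equation}

\begin{lemma}[A neighborhood of the base density]\label{lem:class}
There are constants $\eta_0,A,C>0$ with the following property. Let $\varphi$ be a smooth function on $\cX\times\cY$ with $\|\varphi\|_\beta\le\eta_0$ and $\int_\cY\varphi(x,y)\dd y=0$ for all $x$, and let $\eta\in(0,\eta_0]$ be an upper bound for $|\varphi|$. Then $\p:=f_0+\varphi$ is at least $\p_\flat$ and defines a distribution in $\cP_\beta$. Moreover, for every $x$,
\[
|t_\star(x)-\bar t|\le A\eta,\qquad\Leb(\Cstar(x))\le\Leb(B_0)+C\eta .
\]
\end{lemma}

\begin{proof}
Let $A:=2+\Leb(\cY)/c_\natural$, and take $\eta_0\le L/2$ with $A\eta_0<\kappa_0$ and $d_Y^{1/2}\eta_0\le\kappa_0$. Since $\beta\ge1$, both $|\varphi|$ and $|\nabla_y\varphi|$ are at most $\kappa_0\le\p_\flat$. Hence $\p_\flat\le\p\le2\bar f(0)$ and $\|\p\|_\beta\le L$, which gives Assumption~\ref{ass:smooth}. We fix $x$ and write $\p$ for $\p(\cdot\mid x)$.

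\emph{Step 1: bands.} Let $\bar t-3\kappa_0<v_1<v_2<\bar t+3\kappa_0$. By \eqref{eq:base}, we have $\p>v_2$ for $|y|\le r_-$ and $\p<v_1$ for $|y|\ge r_+$. In between, the radial derivative of $\p$ lies in $[-2C_{\bar f'},-\kappa_0]$. Thus $\{v_1\le\p\le v_2\}$ meets each ray from the origin in a subinterval of $[r_-,r_+]$ whose length is between $(v_2-v_1)/(2C_{\bar f'})$ and $(v_2-v_1)/\kappa_0$. Polar coordinates give
\begin{equation}\label{eq:band}
\Leb\{v_1\le\p\le v_2\}\le\frac{\bar C}{2\kappa_0}(v_2-v_1),\qquad\sP_x\{v_1<\p<v_2\}\ge c_\natural(v_2-v_1).
\end{equation}

\emph{Step 2: the level.} We have $\{\p\ge\bar t+\eta\}\subset B_0\subset\{\p\ge\bar t-\eta\}$ and $|\sP_x(B_0)-\gs|\le\Leb(\cY)\eta<c_\natural(A-1)\eta$. Hence, by \eqref{eq:band},
\[
G_x(\bar t+A\eta)\le\sP_x(B_0)-c_\natural(A-1)\eta<\gs<\sP_x(B_0)+c_\natural(A-1)\eta\le G_x(\bar t-A\eta),
\]
and so $|t_\star(x)-\bar t|\le A\eta<\kappa_0$. Since $\varepsilon_0\le\kappa_0$, every band of Assumption~\ref{ass:margin} is covered by \eqref{eq:band}. That assumption then follows from $\bar C/\kappa_0\le C_m$, $\mathfrak L\ge1$ and $(1-a)c_\natural\ge c_m$. Finally, $\Cstar(x)\setminus B_0\subset\{\bar t-A\eta\le\p\le\bar t+\eta\}$, which has volume at most $C\eta$ by \eqref{eq:band}.
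\end{proof}

\subsection{The flip inequality and the cells}\label{app:tools}
Let $\p_\omega$, $\omega\in\{-1,1\}^J$, be conditional densities, and let $\bP_\omega$ be the corresponding distributions of $\cD$. We write $\omega^j$ for $\omega$ with its $j$-th sign reversed. Under $\bar\bP$, with expectation $\bar\E$, the vector $\omega$ is uniform and $\cD$ has distribution $\bP_\omega$ given $\omega$. Independently of $(\omega,\cD)$, we draw a \emph{probe} $(\jmath,\xi)$, which consists of an index $\jmath\in\{1,\dots,J\}$ and a point $\xi$ with any joint distribution. The \emph{flip} is the map
\[
(\omega,\cD,\jmath,\xi)\longmapsto(\omega^\jmath,\cD,\jmath,\xi).
\]
It leaves the data, and hence $\hC$, unchanged. Under $\bar\bP$, oracle sets and losses refer to $\p_\omega$.

\begin{lemma}[Flip inequality]\label{lem:flip}
Suppose that $\p_\omega\ge\p_\flat$ and $\int_{\cX\times\cY}(\p_\omega-\p_{\omega^j})^2\le\Delta$ for all $\omega$ and $j$, and let $K:=\exp(n\Delta/\p_\flat)$. If the flip maps an event $E$ into an event $E'$, then
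\[
\bar\bP(E)^2\le K\,\bar\bP(E').
\]
\end{lemma}

\begin{proof}
Under $\bP_{\omega^j}$, the likelihood ratio $\mathrm d\bP_\omega/\mathrm d\bP_{\omega^j}$ has second moment
\[
\Bigl\{1+\int_{\cX\times\cY}\frac{(\p_\omega-\p_{\omega^j})^2}{\p_{\omega^j}}\Bigr\}^n\le K .
\]
By the Cauchy--Schwarz inequality, $\bP_\omega(S)^2\le K\bP_{\omega^j}(S)$ for every measurable set $S$ of data. For a given probe, let $E_\omega$ and $E'_\omega$ be the sets of data for which $E$ and $E'$ occur at $\omega$. Then $E_\omega\subset E'_{\omega^\jmath}$, and Jensen's inequality gives
\[
\bar\bP(E)^2\le\bar\E\bigl[\bP_\omega(E_\omega)^2\bigr]\le K\,\bar\E\bigl[\bP_{\omega^\jmath}(E'_{\omega^\jmath})\bigr]=K\,\bar\bP(E'),
\]
because $\omega^\jmath$ is uniform given the probe.
\end{proof}

\emph{Cells.} Let $R\subset\R^k$ be a box and $q\in(0,1)$. We fix a closed box $R'$ in the interior of $R$ with $\Leb(R')=q\Leb(R)$, and a smooth function $\chi:\R^k\to[0,1]$ that is supported in the interior of $R$ and equals one on $R'$. For an integer $m\ge1$, we cut each side of $R$ into $m$ equal parts. This gives $J:=m^k$ cells $h_j(R)$, where each $h_j$ is a scaling by $1/m$ followed by a translation. Let
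\[
g_\omega:=\sum_{j\le J}\omega_j\,\chi\circ h_j^{-1},\qquad W:=\bigcup_{j\le J}h_j(R').
\]
Then $g_\omega=\omega_j$ on $h_j(R')$, the function $|g_\omega|\le1$ does not depend on $\omega$, and $\Leb(W)=q\Leb(R)$.

\emph{Hypotheses.} Both families below have the form
\begin{equation}\label{eq:family}
\p_\omega:=f_0+\mu\,g_\omega\psi,\qquad\mu:=c_\mu m^{-\beta},
\end{equation}
where $\psi$ is a function of $y$ and $c_\mu\in(0,1]$ is a small constant. The constants $C$ never depend on $c_\mu$. In both cases, $g_\omega\psi$ will be smooth, with zero integral in $y$ and with derivatives of each order $i\le\ell+1$ bounded by $Cm^i$. Its derivatives of order $\ell$ then change by at most $Cm^\ell\min\{1,ms\}\le Cm^\beta s^{\beta-\ell}$ over a distance $s$. Hence $\|\mu g_\omega\psi\|_\beta\le Cc_\mu$. For small $c_\mu$, Lemma~\ref{lem:class} therefore applies with $\eta=\mu\sup|\psi|$, for all $m$ and $\omega$. In particular, all hypotheses lie in $\cP_\beta$, and it suffices to bound the losses from below under $\bar\bP$.

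\subsection{Proof of Theorem~\ref{thm:lower}(i)}
We write $y=(y_1,y')$, where $y'$ is absent if $d_Y=1$. In \eqref{eq:family}, let $g_\omega$ be a function of $(x,y')$, with $R:=\cX_0\times[-b,b]^{d_Y-1}$, $b:=r_-/(2d_Y^{1/2})$ and $q:=1/2$. Let
\[
m:=\lceil n^{1/(2\beta+d)}\rceil,\qquad\psi(y):=\operatorname{sign}(y_1)\,\vartheta\bigl(m\{f_0(y)-\bar t\}\bigr),
\]
where $\vartheta:\R\to[0,1]$ is a fixed smooth function that equals one on $[-\kappa_0,\kappa_0]$ and vanishes outside $[-2\kappa_0,2\kappa_0]$.

\emph{Step 1: lines.} Let $(x,y')\in R$, so that $|y'|\le r_-/2$. If $|f_0(y)-\bar t|\le2\kappa_0$, then $r_-\le|y|\le r_+$ by \eqref{eq:base}, and hence
\[
|y_1|\ge r_-/2,\qquad|\partial_{y_1}f_0(y)|=|\bar f'(|y|)|\,|y_1|/|y|\asymp1 .
\]
By the first bound, $g_\omega\psi$ vanishes for $|y_1|<r_-/2$. It is thus smooth and odd in $y_1$, and the chain rule gives the derivative bounds required after \eqref{eq:family}. Next, $f_0(y_1,y')$ decreases in $y_1\ge0$, from at least $\bar t+4\kappa_0$ at $y_1=0$ to at most $\bar t-4\kappa_0$ at $y_1=r_+$. By the second bound,
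\begin{equation}\label{eq:line}
\Leb\{y_1>0:v_1\le f_0(y_1,y')\le v_2\}\asymp v_2-v_1\qquad(\bar t-2\kappa_0\le v_1<v_2\le\bar t+2\kappa_0).
\end{equation}
The difference $|\p_\omega-\p_{\omega^j}|$ is at most $2\mu$, and it vanishes unless $(x,y')\in h_j(R)$ and $|f_0(y)-\bar t|\le2\kappa_0/m$. By \eqref{eq:line} and symmetry, this set has volume at most $Cm^{-(d-1)}m^{-1}$. Hence Lemma~\ref{lem:flip} applies with $\Delta=C\mu^2m^{-d}$, and $K\le C$ by the choice of $m$.

\emph{Step 2: a common level.} On a line with $(x,y')$ fixed, $f_0$ is even in $y_1$, $\psi$ is odd and $g_\omega$ is constant. Changing the sign of this constant therefore reflects $\p_\omega$ on the line. It follows that $\int\p_\omega\ind\{\p_\omega\ge v\}\dd y_1$ depends on $\omega$ only through $|g_\omega(x,y')|$, that is, not at all. After integration over $y'$, all hypotheses have the same function $G_x$, and hence the same level $t_\star(x)$.

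\emph{Step 3: misplaced points.} Let
\[
T:=\bigl\{(x,y):\ (x,y')\in W,\ y_1>0,\ |f_0(y)-t_\star(x)|\le\mu/2\bigr\}.
\]
This set does not depend on $\omega$. We take $c_\mu\le\kappa_0/(A+1)$. By Lemma~\ref{lem:class} and $\beta\ge1$, every level within $\mu/2$ of $t_\star(x)$ is then within $(A+1)\mu\le\kappa_0/m$ of $\bar t$. Hence $\psi=1$ on $T$, and $\Leb(T)\asymp\mu$ by \eqref{eq:line}.

As the probe, we draw $\xi=(x,y)$ uniformly from $T$ and let $\jmath$ be the index of the cell of $(x,y')$. Then $\p_\omega(y\mid x)=f_0(y)+\omega_\jmath\mu$, so that
\begin{equation}\label{eq:sep}
\omega_\jmath\{\p_\omega(y\mid x)-t_\star(x)\}\ge\mu/2 .
\end{equation}
In particular, $y\in\Cstar(x)$ if and only if $\omega_\jmath=1$. The flip therefore exchanges the event $\{y\in\hC(x)\triangle\Cstar(x)\}$ with its complement. By Lemma~\ref{lem:flip}, the probability $u$ of this event satisfies $1-2u\le(1-u)^2\le Ku$, and so $u\ge1/(K+2)$. By \eqref{eq:sep} and $0<t_\star(x)\le2\bar t$, we obtain
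\begin{align*}
\bar\E\int_{\cX_0}\Leb\bigl(\hC(x)\triangle\Cstar(x)\bigr)\dd x&\ge u\Leb(T)\gtrsim\mu,\\
\bar\E\int_{\cX_0}\cE(\hC(x))\dd x&\ge\frac\mu{4\bar t}\,u\Leb(T)\gtrsim\mu^2 .
\end{align*}
Since $\mu\ge c_\mu2^{-\beta}n^{-\beta/(2\beta+d)}$ for all $n\ge1$, this proves (i).\qed

\subsection{Proof of Theorem~\ref{thm:lower}(ii) and (iii)}
Let $\hC\in\mathfrak V_n(c_1,c_2)$. We set
\[
\delta:=\frac{\Gamma-c_1}{2\Leb(\cY)},\qquad\nu:=\frac{c_2}{q\Leb(\cX_0)},
\]
with $q$ so close to one that $\nu<1-\pi$. In \eqref{eq:family}, let $g_\omega$ be a function of $x$, with $R:=\cX_0$, and let $\psi:=1/\Leb(\cY)-f_0$. This function is smooth, has zero integral and does not depend on $m$, so the requirements after \eqref{eq:family} hold. Since $\p_\omega$ and $\p_{\omega^j}$ differ by at most $C\mu$, and only on one cell, Lemma~\ref{lem:flip} applies with
\begin{equation}\label{eq:K}
J=m^{d_X},\qquad K=\exp\bigl\{Cc_\mu^2\,nm^{-(2\beta+d_X)}\bigr\}.
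\end{equation}

As the probe, we draw $\jmath$ and $\xi$ independently and uniformly from $\{1,\dots,J\}$ and $R'$. Let $x_j:=h_j(\xi)$, so that $x_\jmath$ is uniform on $W$. Let $\sM_0$ have density $f_0$, let $\sQ$ be uniform on $\cY$, and let $\sM_{\pm1}$ be as in \eqref{eq:identity}. The conditional distribution at $x_j$ is then $\sM_{\omega_j}$. We define the set of inaccurate cells and the event of a large volume by
\[
I:=\bigl\{j:|\sM_{\omega_j}(\hC(x_j))-\gs|\ge\delta\mu\bigr\},\qquad V:=\bigl\{\sQ(\hC(x_\jmath))>\gs-\delta\bigr\}.
\]

\emph{Step 1: large volumes.} For small $c_\mu$, Lemma~\ref{lem:class} gives $\Leb(\Cstar(x))\le\Leb(B_0)+\delta\Leb(\cY)$ for all $\omega$ and $x$. On $V$, we therefore have $\Leb(\hC(x_\jmath))-\Leb(\Cstar(x_\jmath))>\Gamma-2\delta\Leb(\cY)=c_1$. Since $x_\jmath$ is independent of $(\omega,\cD)$, the definition of $\mathfrak V_n(c_1,c_2)$ yields $\bar\bP(V)\le c_2/\Leb(W)=\nu$.

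\emph{Step 2: the flip.} By \eqref{eq:identity}, every measurable $S\subset\cY$ satisfies
\[
\sQ(S)-\gs=\frac{(1+\mu)\{\sM_1(S)-\gs\}-(1-\mu)\{\sM_{-1}(S)-\gs\}}{2\mu}.
\]
If both expressions in braces are smaller than $\delta\mu$ in absolute value, then $\sQ(S)>\gs-\delta$. Hence, if $V$ fails and $\jmath\notin I$, the flip makes the cell $\jmath$ inaccurate. It does not affect the other cells, and so it turns $I$ into $I\cup\{\jmath\}$. In particular, it maps $\{\jmath\notin I\}\setminus V$ into $\{\jmath\in I\}$, and $\{I=\emptyset\}\setminus V$ into $\{I=\{\jmath\}\}$. With $u:=\bar\bP(\jmath\in I)$, Lemma~\ref{lem:flip} and Step~1 give
\begin{align}
(1-\nu-u)_+^2&\le Ku,\label{eq:one}\\
\{\bar\bP(I=\emptyset)-\nu\}_+^2&\le K\,\bar\bP(I=\{\jmath\})\le K/J.\label{eq:all}
\end{align}
The last inequality holds because $\jmath$ is uniform and independent of $I$, which is a function of $(\omega,\cD,\xi)$.

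\emph{Step 3: the integrated error.} Let $m:=\lceil n^{1/(2\beta+d_X)}\rceil$, so that $K\le C$ by \eqref{eq:K}. The left-hand side of \eqref{eq:one} is at least $(1-\nu)^2-2u$, and hence $u\ge(1-\nu)^2/(K+2)$. Therefore
\[
\bar\E\int_{\cX_0}|\cov(x)-\gs|\dd x\ge\delta\mu\,u\,\Leb(W)\gtrsim\mu\ge c_\mu2^{-\beta}n^{-\beta/(2\beta+d_X)},
\]
which proves (ii).

\emph{Step 4: the uniform error.} Let $n\ge2$ and $m:=\lceil(n/\log n)^{1/(2\beta+d_X)}\rceil$. By \eqref{eq:K}, we have $K\le n^{Cc_\mu^2}$ and $J\ge(n/\log n)^{d_X/(2\beta+d_X)}$. For small $c_\mu$, it follows that $K/J\to0$. By \eqref{eq:all}, for all $n$ beyond a threshold that does not depend on $\hC$,
\[
\bar\bP(I\ne\emptyset)\ge1-\nu-(K/J)^{1/2}\ge\pi .
\]
Hence, for some value of $(\omega,\xi)$, the measurable event $\{I\ne\emptyset\}$ has $\bP_\omega$-probability at least $\pi$. On this event,
\[
\sup_{x\in\cX_0}|\cov(x)-\gs|\ge\delta\mu\ge\delta c_\mu2^{-\beta}\rho_n .
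\]
This proves both bounds of (iii).\qed

\end{document}
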